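# All attainable sup-norm rates in regression with an arbitrary design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaïffas found a spatially varying sup-norm rate for Hölder regression on $[0,1]$ when the design density is continuous and has finitely many power-type zeros. We remove all assumptions on the design. For every dimension, smoothness, design distribution and weight function, we determine the minimax risk in weighted sup norm up to constants that do not depend on the design, the weight or the sample size. This characterizes all attainable rate curves, including their logarithmic factors. On $[0,1]$ we give the curves explicitly and attain them without knowing the design. We also construct one estimator that adapts to every design and every Hölder ball, with no upper bound on the smoothness.

## 1. Setting and previous results

We observe
$$Y_i=f(X_i)+\sigma\xi_i,\qquad i=1,\dots,n,\quad n\ge3 .$$
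The $X_i$ are i.i.d. with Borel law $\mu$ on $\mathbb R^d$. The $\xi_i$ are independent standard Gaussians, independent of the design, and $\sigma>0$ is known. We write $B(x,r)$ for an open ball, $\|\cdot\|_\mu$ for the $L^2(\mu)$ norm, and $\mu_n$ for the empirical design measure.

For $s>0$ put $m=\lceil s\rceil-1$ and
$$\|g\|_s=\max\Big\{\max_{|\alpha|\le m}\|\partial^\alpha g\|_\infty,\ \max_{|\alpha|=m}\sup_{x\ne y}\frac{|\partial^\alpha g(x)-\partial^\alpha g(y)|}{|x-y|^{s-m}}\Big\}.$$
Let $\mathcal H^s(M)=\{g\in C^m(\mathbb R^d):\|g\|_s\le M\}$. The class $H^Q(s,L)$ of [1] lies between the restrictions to $[0,1]$ of $\mathcal H^s(\min(L,Q))$ and $\mathcal H^s(C_s(L+Q))$, so our results apply to it.

Unless stated otherwise, $c$, $C$ and the constants in $\lesssim,\asymp$ depend **only on $s,d,M,\sigma$**. Expectations of suprema are outer expectations where necessary.

**Previous results.** For $d=1$ define
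$$r_n(x)=\sup_{0<h\le1}\min\Big\{h^s,\sqrt{\frac{\log n}{n\mu(B(x,h))}}\Big\}.$$
Gaïffas [1, Theorem 1] constructs an adaptive estimator for which $\sup_{[0,1]}|\hat f-f|/r_n$ has bounded risk. He assumes a known upper bound on $s$, and a continuous design density with finitely many zeros, each of exact power type. His Theorem 2 shows that $r_n$ cannot be improved uniformly over sufficiently long intervals.

Schmidt-Hieber and Zamolodtchikov [3] obtain the same curve for locally doubling designs and $s=1$, using least squares. For positive continuous densities, the exact asymptotic constant is found in [2]. Dorn [4] observed that under weak overlap the unweighted uniform rate need not carry a logarithm.

More is known at a single point. Donoho [5] characterizes the fixed-design risk by a modulus of continuity. Mou, Ding, Wainwright and Bartlett [6] give design-dependent lower bounds for random designs and match them for suitable RKHS balls. Bertin and Klutchnikoff [7] use Christoffel functions for pointwise density estimation on singular domains.

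To my knowledge, the optimal uniform rate curves for arbitrary designs were not known, even for $d=1$.

## 2. Results

### 2.1. Every design and every weight

For $0<r\le1$ and $1\le\lambda\le\infty$, define the localized modulus
$$\omega(x,r,\lambda)=\sup\{|g(x)|:\ \|g\|_s\le1,\ g=0\text{ off }B(x,r),\ n\|g\|_\mu^2\le\lambda\}.$$
For a probability measure $\pi$ on $\mathbb R^d$, put
$$\lambda_\pi(x,r)=\log\frac e{\pi(B(x,r))},\qquad \rho_\pi(x)=\sup_{0<r\le1}\omega\big(x,r,\lambda_\pi(x,r)\big).$$
We write $\rho_\pi^\mu$ when the design must be specified.

Let $v:\mathbb R^d\to(0,\infty]$ be any function. Setting $v=\infty$ on a region removes that region from the loss. Define
$$\mathcal R(v)=\inf_{\hat f}\sup_{f\in\mathcal H^s(M)}\mathbb E_f\sup_x\frac{|\hat f(x)-f(x)|}{v(x)},\qquad \Gamma(v)=\inf_\pi\sup_x\frac{\rho_\pi(x)}{v(x)},$$
$$\mathcal S(v)=\sup\ \min_{1\le k\le N}\frac{\omega(x_k,r_k,\log(eN))}{v(x_k)} .$$
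The last supremum is over all $N\ge1$ and all pairwise disjoint balls $B(x_k,r_k)$ with $r_k\le1$.

**Theorem 1.** *For every $d$, $s$, $\mu$, $n$ and $v$,*
$$\mathcal R(v)\asymp\Gamma(v)\asymp\mathcal S(v).$$
*Moreover, for every $\pi$ there is an estimator such that, for all $f\in\mathcal H^s(M)$ and $u\ge1$,*
$$\mathbb P_f\Big(\sup_x|\hat f(x)-f(x)|/\rho_\pi(x)>C\sqrt u\Big)\le e^{-u}.\tag{1}$$
*The same holds for any deterministic design, with $\mu$ its empirical measure.*

Thus **curves $v_n$ are attainable, meaning $\mathcal R(v_n)=O(1)$, if and only if $\rho_{\pi_n}=O(v_n)$ uniformly in $x$ for some probability measures $\pi_n$.** The measure $\pi$ plays the role of a Fernique–Talagrand majorizing measure.

### 2.2. Explicit rates and adaptation on the interval

The estimator in Theorem 1 may use $\mu$. For $d=1$ this is unnecessary, and $\omega$ reduces to a finite-dimensional quantity. With $P$ ranging over polynomials, define
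$$\Psi_\mu(x,h,\lambda)=\sup\Big\{|P(x)|:\ \deg P\le s,\ \sup_{B(x,h)}|P|\le h^s,\ n\int_{B(x,h)}P^2d\mu\le\lambda\Big\}.$$

**Theorem 2.** *Let $d=1$.*

*(a) We have $\omega(x,r,\lambda)\asymp\sup_{0<h\le r}\Psi_\mu(x,h,\lambda)$. This remains true if $\deg P\le s$ is replaced by $\deg P\le m$. Consequently,*
$$\rho_\pi(x)\asymp\sup_{0<h\le1}\Psi_\mu(x,h,\lambda_\pi(x,h)).$$

*(b) For every $\pi$ there is an estimator, not depending on $\mu$, such that for all $\mu$ on $[0,1]$, $f\in\mathcal H^s(M)$ and $u\ge1$,*
$$\mathbb P_f\Big(\sup_{[0,1]}|\hat f-f|/\rho_\pi^\mu>Cu\Big)\le2e^{-u}.$$

Now put
$$\varrho_n(x)=\sup_{0<h\le1}\Psi_\mu(x,h,\log n).$$

**Theorem 3.** *Let $d=1$ and $a>0$.*

*(a) There is an estimator depending only on $n,\sigma,a$ such that, for every probability measure $\mu$ on $[0,1]$, all $s,M>0$ and all $f\in\mathcal H^s(M)$,*
$$\mathbb P_f\Big(\sup_{[0,1]}|\hat f-f|/\varrho_n>C\Big)\le2n^{-a},\qquad \mathbb E_f\Big(\sup_{[0,1]}|\hat f-f|/\varrho_n\Big)^{2a/3}\le C,$$
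*where $C=C(s,M,\sigma,a)$.*

*(b) At polynomial confidence levels, $\varrho_n$ is optimal at every single point. For every $\mu$, $x$, $\varepsilon\in(0,1]$ and estimator $\hat f$,*
$$\sup_{f\in\mathcal H^s(M)}\mathbb P_f\big(|\hat f(x)-f(x)|\ge c\sqrt\varepsilon\,\varrho_n(x)\big)\ge n^{-\varepsilon}/4 .$$

Section 7 proves three comparisons with earlier work.

* We have $\varrho_n\asymp r_n$ for every design if $s\le1$, and for every $s$ if the design is doubling. So Theorem 3 contains the guarantee of [1, Theorem 1] and the rate of [3].
* For general designs and $s>1$, the curve $r_n$ can be unattainable by a power of $n$. A new formula is therefore necessary.
* Even under the assumptions of [1], $r_n$ can be improved in order near a zero of the density, with no loss elsewhere.

We make no claim about sharp constants or computational efficiency.

**Ideas used.** We choose an estimator that fits finitely many linear statistics, as in polyhedral estimation [8]. We also use median-of-means at several confidence levels [9], convex sets of Taylor polynomials as in Fefferman's work [10], Nemirovski's multiscale residual tests [11], and the between-class modulus of Cai and Low [12]. The main new step is Lemma 3, which combines arbitrarily many scales at a cost independent of their number.

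## 3. Three lemmas

Let $\mathcal P$ be the space of polynomials on $\mathbb R^d$ of degree at most $m$, and let $D=\dim\mathcal P$. Write $T_xg\in\mathcal P$ for the Taylor polynomial of $g$ at $x$, and set
$$|P|_{x,r}=\max_{|\alpha|\le m}r^{|\alpha|-s}|\partial^\alpha P(x)|.$$
This norm decreases in $r$. Taylor's theorem gives
$$T_zg=0,\ |z-x|\le r\quad\Longrightarrow\quad|T_xg|_{x,r}\le C\|g\|_s .\tag{2}$$

**Lemma 1.** *For $0<r\le1$,*
$$|g(x)|\le C\max\{\|g\|_s,\ |T_xg|_{x,r},\ \sqrt{n/\lambda}\,\|g\|_\mu\}\;\omega(x,r,\lambda),\tag{3}$$
$$\omega(x,r,8\lambda)\le C\,\omega(x,r/3,\lambda).\tag{4}$$
*With $r_*=n^{-1/(2s)}$, we also have*
$$\omega(x,r,\lambda)\le C\,\omega(x,1,1)\qquad\text{if }r\le3r_* .\tag{5}$$

*Proof.* Fix a smooth function $0\le\theta\le1$, compactly supported in $B(0,1)$ and equal to $1$ near $0$. Let $G(y)=r^{-s}g(x+ry)$. Taylor's theorem and the product rule give $\|\theta G\|_s\le C\max\{\|g\|_s,|T_xg|_{x,r}\}$. Undoing the rescaling does not increase the norm, since $r\le1$. So $g\,\theta((\cdot-x)/r)$ obeys the same bound, which proves (3).

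If $\|g\|_s\le1$ and $g=0$ off $B(x,r)$, then (2), applied with a boundary point $z$, gives $|T_xg|_{x,r}\le C$. Applying (3) at radius $r/3$ proves (4). We also get $\omega(x,r,\lambda)\le Cr^s$. The function $cn^{-1/2}\theta(\cdot-x)$ shows that $\omega(x,1,1)\ge cn^{-1/2}$, and (5) follows. ∎

**Lemma 2 (Vitali).** *Let $\mathcal B$ be a family of balls with radii in $[r_*,1]$ whose disjoint subfamilies have at most $N$ members. There is a set $Z$ with $|Z|\le N$ such that $\operatorname{dist}(x,Z)<3r$ for every $B(x,r)\in\mathcal B$.*

*Proof.* Choose a ball whose radius is at most twice the infimum of the remaining radii, discard all balls meeting it, and repeat. The process stops after at most $N$ steps. Let $Z$ be the set of chosen centres. ∎

We use the following form of the Hahn–Banach theorem.

**(HB)** If $p,q$ are seminorms on a vector space $V$ and a linear functional satisfies $|\ell|\le\max(p,q)$, then $\ell=\alpha+\beta$ for linear functionals with $|\alpha|\le p$ and $|\beta|\le q$.

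To see this, extend $\ell$ from the diagonal of $V\times V$, keeping it dominated by $(y,z)\mapsto\max(p(y),q(z))$.

**Lemma 3.** *Let $p_0\ge\dots\ge p_K$ and $q_0\le\dots\le q_K$ be norms on a real vector space of dimension $D$. Let $\ell$ be a linear functional with $|\ell|\le\max(p_j,q_j)$ for every $j$. Suppose that vectors $a_{-1}=0,a_0,\dots,a_K=P$ satisfy*
$$p_j(a_j)\le1,\qquad q_j(P-a_{j-1})\le1\qquad(0\le j\le K).$$
*Then $|\ell(P)|\le21(D+1)(D+3)$.*

*Proof.* By monotonicity, $p_i(a_j)\le1$ for $j\le i$, and $q_i(P-a_j)\le1$ for $j\ge i-1$. Put $t_j=\ell(a_j)$. Both $p_j$ and $q_j$ are at most $2$ on $a_j-a_{j-1}$, so $|t_j-t_{j-1}|\le2$.

By (HB), write $\ell=\alpha_i+\beta_i$ with $|\alpha_i|\le p_i$ and $|\beta_i|\le q_i$. Since
$$\alpha_i(a_j)=t_j-t_i+\alpha_i(a_i)-\beta_i(a_j-a_i),$$
we have
$$|\alpha_i(a_j)|\le1\quad(j\le i),\qquad|\alpha_i(a_j)-(t_j-t_i)|\le3\quad(j\ge i).\tag{6}$$

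Let $T=21(D+1)$. Suppose, changing the sign of $\ell$ if necessary, that $\ell(P)>(D+3)T$. For $0\le k\le D+2$, let $i_k$ be the first index with $t_{i_k}\ge(k+1)T$. Then $t_{i_k}\le(k+1)T+2$, and the $i_k$ increase strictly. By (6),
$$|\alpha_{i_k}(a_{i_l})-T(l-k)_+|\le5 .$$
Take second differences in $l$. The matrix
$$A_{kl}=\alpha_{i_k}\big(a_{i_{l+1}}-2a_{i_l}+a_{i_{l-1}}\big),\qquad1\le k,l\le D+1,$$
differs from $T\cdot\mathrm{Id}$ by at most $20$ in each entry. It is strictly diagonally dominant, so it has rank $D+1$. But it factors through a space of dimension $D$, a contradiction. ∎

## 4. Proof of Theorem 1

We prove $\mathcal R\lesssim\Gamma\lesssim\mathcal S\lesssim\mathcal R$.

### 4.1. The upper bound

It suffices to prove (1), since integrating it gives $\mathcal R\lesssim\Gamma$.

**Step 1: nets.** For $j\ge0$, let $\mathcal B_j$ consist of the balls $B(x,r)$ with $r_*\le r\le1$ and $\lambda_\pi(x,r)<4^j$. Each has $\pi$-mass greater than $e^{1-4^j}$, and $\mathcal B_0$ is empty. Apply Lemma 2 and take successive unions. This gives sets $\varnothing=Z_0\subset Z_1\subset\cdots$ with $|Z_j|\le e^{4^j}$, such that $\operatorname{dist}(x,Z_j)<3r$ whenever $B(x,r)\in\mathcal B_j$.

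Put $\delta_j(x)=\min\{1,\max(r_*,\operatorname{dist}(x,Z_j))\}$. This is nonincreasing in $j$, and $\delta_0=1$. We claim that
$$\omega(x,\delta_j(x),4^j)\le C\rho_\pi(x).\tag{7}$$
If $\delta_j\le3r_*$, use (5) and $\omega(x,1,1)\le\rho_\pi(x)$. Otherwise $\delta_j\le\operatorname{dist}(x,Z_j)$, so $B(x,\delta_j/3)\notin\mathcal B_j$. Then $\lambda_\pi(x,\delta_j/3)\ge4^j$, and (4) gives (7).

**Step 2: linear statistics.** Define
$$N_j(g)=\max\{\|g\|_s,\ \sqrt n\,2^{-j}\|g\|_\mu\},\qquad p_{j,z}(P)=\inf\{N_j(g):T_zg=P\}.$$
Each $p_{j,z}$ is a norm on $\mathcal P$, and $p_{j+1,z}\le p_{j,z}\le2p_{j+1,z}$.

Let $K\ge0$ be the least integer with $40\cdot4^K>n$. For $0\le j<K$ and $z\in Z_{j+1}$, Auerbach's lemma provides linear functionals $\ell_1,\dots,\ell_D$ on $\mathcal P$ with
$$\max_b|\ell_b|\le p_{j,z}\le\sum_b|\ell_b|.$$
In particular $|\ell_b(T_zg)|\le N_j(g)$. By (HB) and the Riesz representation theorem, there is $w=w_{j,z,b}\in L^2(\mu)$ such that
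$$\|w\|_\mu\le\sqrt n\,2^{-j},\qquad\Big|\ell_b(T_zg)-\int wg\,d\mu\Big|\le\|g\|_s\quad\text{for all }g.\tag{8}$$
We call these the weights of level $j$.

For a weight of level $j$, form $k=40\cdot4^j\le n$ disjoint blocks of $\lfloor n/k\rfloor$ observations. Let $\hat m_w$ be a median of the block averages of $w(X_i)Y_i$. Each average has mean $\int wf\,d\mu$ and variance at most $80(M^2+\sigma^2)$.

Put $\tau=18\sqrt{M^2+\sigma^2}$. By Chebyshev's inequality, a block average errs by at least $\tau$ with probability at most $1/4$. Hoeffding's inequality then gives
$$\mathbb P_f\Big(\Big|\hat m_w-\int wf\,d\mu\Big|\ge\tau\Big)\le e^{-k/8}=e^{-5\cdot4^j}.\tag{9}$$

Say that $g$ *passes level $j$* if $|\hat m_w-\int wg\,d\mu|<\tau$ for every weight of that level. Let $\nu(g)$ be the least $\nu\in\{0,\dots,K\}$ such that $g$ passes every level $j$ with $\nu\le j<K$. Choose $\hat f\in\mathcal H^s(M)$ minimizing $\nu$. Only finitely many strict inequalities are involved, so we may take the first minimizer in a fixed countable subset of $\mathcal H^s(M)$. This makes $\hat f$ measurable.

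Level $j$ has at most $De^{4^{j+1}}$ weights. By (9),
$$\mathbb P_f(\nu(f)>j)\le\sum_{i\ge j}De^{-4^i}\le2De^{-4^j}.\tag{10}$$

**Step 3: combining the levels.** Put $g=\hat f-f$ and $\nu=\nu(f)$, so that $\|g\|_s\le2M$ and $\nu(\hat f)\le\nu$. By (8),
$$p_{j,z}(T_zg)\le D(2M+2\tau)\qquad(\nu\le j<K,\ z\in Z_{j+1}).\tag{11}$$
Fix $x$, and set $P=T_xg$, $p_j=p_{j,x}$ and $q_j=|\cdot|_{x,\delta_j(x)}$. By (3) and (7),
$$|R(x)|\le C_0\,\rho_\pi(x)\max\{p_j(R),q_j(R)\}\qquad(R\in\mathcal P).\tag{12}$$

We construct $a_{-1}=0,a_0,\dots,a_K=P$ with
$$p_j(a_j)\le C2^\nu,\qquad q_j(P-a_{j-1})\le C\qquad(0\le j\le K).$$
The endpoint conditions hold, since $q_0(P)\le2M$ and $p_K(P)\le N_K(g)\le2\sqrt{40}\,M$. There are three remaining cases.

* If $\nu\le j<K$ and $\delta_{j+1}(x)=1$, take $a_j=0$.
* If $\nu\le j<K$ and $\delta_{j+1}(x)<1$, choose $z\in Z_{j+1}$ with $|z-x|\le\delta_{j+1}(x)$. By (11), there is $g_j$ with $T_zg_j=T_zg$ and $N_j(g_j)\le C$. Take $a_j=T_xg_j$. Then $p_j(a_j)\le C$, and (2) applied to $g-g_j$ gives $q_{j+1}(P-a_j)\le C$.
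* If $0\le j<\nu$, take $a_j=a_\nu$. Then $p_j(a_j)\le2^\nu p_\nu(a_\nu)\le C2^\nu$. Also $q_{j+1}(P-a_j)$ is zero if $\nu=K$, and is at most $q_{\nu+1}(P-a_\nu)\le C$ otherwise.

Apply Lemma 3 to the vectors $a_j/(C2^\nu)$ and the functional $R\mapsto R(x)/(C_0\rho_\pi(x))$. We obtain
$$|\hat f(x)-f(x)|\le C2^{\nu(f)}\rho_\pi(x)\qquad\text{for every }x.$$
Taking the least $j$ with $4^j\ge u+\log(2D)$ in (10) proves (1).

**Deterministic designs.** For design points $x_i$, use $\hat m_w=n^{-1}\sum_iw(x_i)Y_i$ instead. This is Gaussian with variance at most $\sigma^24^{-j}$, so (9) holds and the rest is unchanged.

For later use, note that the conclusion persists if the means satisfy only
$$|\mathbb EY_i-f(x_i)|\le M/\sqrt n.\tag{13}$$
Indeed, by (8) the bias of $\hat m_w$ is then at most $M$, and $\tau-M\ge17\sigma$.

### 4.2. Proof that $\Gamma\lesssim\mathcal S$

Let $\mathcal S(v)<t<\infty$. This time let $\mathcal B_j$ consist of the balls $B(x,r)$ with $r_*\le r\le1$ and $\omega(x,r,4^j)>tv(x)$. By the definition of $\mathcal S$, any $N\ge1$ disjoint members satisfy $\log(eN)<4^j$. In particular $\mathcal B_0$ is empty, so $\omega(x,1,1)\le tv(x)$ for all $x$.

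For $j\ge1$, take $Z_j$ from Lemma 2, adding a point if it is empty. Then $1\le|Z_j|\le e^{4^j-1}$. Put
$$\pi=\sum_{j\ge1}2^{-j}\,\mathrm{Unif}(Z_j).$$
We show that $\omega(x,r,\lambda_\pi(x,r))\le Ctv(x)$ for all $x$ and $r\le1$. For $r\le3r_*$ this follows from (5).

For $r>3r_*$, let $\lambda=\min\{n,\lambda_\pi(x,r)\}$. Truncation at $n$ does not change $\omega$, because $\|g\|_\mu\le\|g\|_s$. Let $j\ge0$ be least with $\lambda\le8\cdot4^j$.

If $j\ge1$, then $\lambda_\pi(x,r)>2\cdot4^j$. Hence $B(x,r)$ misses $Z_j$, since otherwise $\lambda_\pi(x,r)\le4^j+j\log2$. It follows that $B(x,r/3)\notin\mathcal B_j$. This also holds if $j=0$. By (4),
$$\omega(x,r,\lambda)\le C\omega(x,r/3,4^j)\le Ctv(x).$$

### 4.3. Proof that $\mathcal S\lesssim\mathcal R$

Let $0<t<\mathcal S(v)$. There are functions $g_1,\dots,g_N$, vanishing off disjoint balls centred at points $x_1,\dots,x_N$, such that
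$$\|g_k\|_s\le1,\qquad n\|g_k\|_\mu^2\le\log(eN),\qquad g_k(x_k)>tv(x_k).$$
Put $\gamma=\min(M,\sigma/3)$ and consider the $2N+1$ hypotheses $0,\pm\gamma g_1,\dots,\pm\gamma g_N$. Any two differ by more than $\gamma tv(x_k)$ at some $x_k$. For either type of design, their Kullback–Leibler divergences from the zero hypothesis are at most
$$\frac{\gamma^2\log(eN)}{2\sigma^2}\le\frac19\log(2N+1).$$
By Fano's inequality, every test has average error probability at least $1-\frac19-\frac{\log2}{\log3}>\frac14$. So every estimator has loss at least $\gamma t/2$ with probability at least $1/4$ under some hypothesis. Hence $\mathcal R(v)\ge\gamma t/8$. ∎

## 5. Proof of Theorem 2

In one dimension, a Hölder function is comparable to a polynomial, *multiplicatively*, on a suitably chosen interval. Such a comparison can be integrated against any measure.

**Lemma 4.** *Let $I$ be a compact interval, $j\ge0$ and $b\ne0$. If $j=0$, assume $g/b\in[1,3]$ on $I$. If $j\ge1$, assume that $g\in C^{j-1}(I)$ and that all difference quotients of $g^{(j-1)}/b$ lie in $[1,3]$. Then $g=\chi P$ on $I$, where $P$ is a polynomial of degree at most $j$ and $1\le\chi\le3$.*

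*Proof.* For $j=0$ take $P=b$. For $j\ge1$, let $z$ minimize $|g|$ on $I$ and write $g(y)=g(z)+(y-z)G(y)$.

The function $G$ satisfies the hypothesis with $(j-1,b/j)$. For $j=1$ this is immediate on setting $G(z)=b$. For $j\ge2$ it follows from
$$G^{(j-2)}(y)=\int_0^1t^{j-2}g^{(j-1)}(z+t(y-z))\,dt.$$
By induction, $G=\chi_1P_1$ with $\deg P_1\le j-1$ and $1\le\chi_1\le3$. Put $P(y)=g(z)+(y-z)P_1(y)$.

If $g(z)=0$, then $g=\chi_1P$. Otherwise $g$ has constant sign. By the choice of $z$, the term $(y-z)P_1(y)$ is then zero or has the sign of $g(z)$. Hence $g/P\in[1,3]$. ∎

**Lemma 5.** *Let $k\ge0$, and let $g$ be continuous with $g(x)\ne0$. If $k\ge1$, assume that $g\in C^{k-1}$ and $g^{(k-1)}$ is Lipschitz. Let $\phi\ge0$ be continuous on $[0,r]$ with $\phi(0)=0$. Suppose that $\sup_{B(x,r)}|g|\le\phi(r)$ and that, for some number $b_k$,*
$$h^k|g^{(k)}-b_k|\le\phi(h)\quad\text{a.e. on }B(x,h),\qquad0<h\le r.$$
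*Then there are $h\in(0,r]$ and a polynomial $P$ of degree at most $k$ such that, on $B(x,h/8)$,*
$$g=\chi P,\qquad1\le\chi\le3,\qquad|P|\le8\phi(h).$$

*Proof.* Put $b_j=g^{(j)}(x)$ for $j<k$. If $k=0$, the hypotheses force $b_0=g(x)$. Let $H(h)=\max_{j\le k}|b_j|h^j$, so that $H(0+)=|g(x)|>0$.

If $H(r)\ge2\phi(r)$, take $h=r$. Otherwise take $h\in(0,r)$ with $H(h)=2\phi(h)$. In both cases $H:=H(h)\ge2\phi(h)$. Taylor's formula gives
$$h^j|g^{(j)}|\le eH+\phi(h)\le4H\quad\text{a.e. on }B(x,h),\qquad j\le k.$$
In both cases $|g|\le8\phi(h)$ on $B(x,h)$: by hypothesis in the first case, and by this display in the second.

Choose $j$ with $|b_j|h^j=H$. Then $|g^{(j)}-b_j|\le|b_j|/2$ a.e. on $[x-h/8,x+h/8]$. For $j=k$ this follows from $\phi(h)\le H/2$. For $j<k$ it follows from $|g^{(j+1)}|\le4|b_j|/h$. Apply Lemma 4 with $b=b_j/2$, and note that $|P|\le|g|$. ∎

**Proof of Theorem 2(a).** Let $P$ be admissible for $\Psi_\mu(x,h,\lambda)$, with $h\le r$. Rescaling and the equivalence of norms on polynomials give $\|P\,\theta((\cdot-x)/h)\|_s\le C$. Thus $\Psi_\mu(x,h,\lambda)\le C\omega(x,r,\lambda)$.

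Conversely, let $g$ be admissible for $\omega(x,r,\lambda)$, with $g(x)\ne0$. By (2), $\|g\|_\infty\le Cr^s$. So Lemma 5 applies with $k=m$, $b_m=g^{(m)}(x)$ and $\phi(h)=Ch^s$. It gives a polynomial $P$ of degree at most $m$ with $|P(x)|\ge|g(x)|/3$, such that $cP$ is admissible for $\Psi_\mu(x,h/8,\lambda)$.

The formula for $\rho_\pi$ follows because $\lambda_\pi(x,\cdot)$ is nonincreasing. ∎

**Lemma 6.** *Let $\mu$ be a probability measure on $[0,1]$ and let $u\ge1$. With probability at least $1-e^{-u}$,*
$$\Psi_{\mu_n}(x,h,\lambda)\le C\sqrt{1+u/\lambda}\;\Psi_\mu(x,h/8,\lambda)$$
*for all $x\in[0,1]$, $0<h\le1$ and $\lambda\ge1$.*

*Proof.* Fix a bounded interval $I$ and put $k=\lfloor s\rfloor$. Let $\varphi$ be the vector of Legendre polynomials of degrees $0,\dots,k$, orthonormal for the uniform probability measure on $I$. Then $|\varphi|\le k+1$ on $I$, so the matrices
$$W_i=(k+1)^{-2}\mathbf 1_I(X_i)\varphi(X_i)\varphi(X_i)^\top$$
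satisfy $0\preceq W_i\preceq\mathrm{Id}$. Therefore
$$\log\mathbb Ee^{-W_i}\preceq\mathbb Ee^{-W_i}-\mathrm{Id}\preceq-\tfrac12\mathbb EW_i.$$

Independent bounded symmetric random matrices $V_i$ satisfy $\mathbb E\operatorname{tr}\exp(\sum V_i)\le\operatorname{tr}\exp(\sum\log\mathbb Ee^{V_i})$ [13, Lemma 3.4]. Apply this to the matrices $-W_i$ and the constant matrix $\frac n2\mathbb EW_1$. We get
$$\mathbb E\operatorname{tr}\exp\Big(\frac n2\mathbb EW_1-\sum_iW_i\Big)\le k+1 .$$
By Markov's inequality, outside an event of probability at most $(k+1)e^{-t}$, every polynomial of degree at most $k$ satisfies
$$n\int_IP^2d\mu\le2n\int_IP^2d\mu_n+2(k+1)^2\,t\,\sup_IP^2.\tag{14}$$

Use (14) for all $I=B(y,\eta)$ with $\eta=2^{-l}$, $l\ge1$ and $y\in\eta\mathbb Z\cap[0,1]$, taking $t=u\eta^{-2s}$. The total failure probability is at most
$$(k+1)\sum_{l\ge1}(2^l+1)e^{-u4^{ls}}\le Ce^{-u}.$$

Given $x$ and $h$, choose $\eta\in(h/4,h/2]$ and the grid point $y$ nearest to $x$. Then $B(x,h/8)\subset I\subset B(x,h)$. By (14), every $P$ admissible for $\Psi_{\mu_n}(x,h,\lambda)$ satisfies
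$$n\int_{B(x,h/8)}P^2d\mu\le2\lambda+Cu.$$
Dividing $P$ by $C\sqrt{1+u/\lambda}$ makes it admissible for $\Psi_\mu(x,h/8,\lambda)$. Finally, increase $u$ by a constant to remove the factor $C$ from the probability. ∎

**Proof of Theorem 2(b).** Round each $X_i$ to a point $X_i'$ of a fixed finite grid, so that $|X_i-X_i'|^{\min(s,1)}\le n^{-1/2}$. Let $\mu_n'$ be the empirical measure of the $X_i'$. Use the deterministic-design estimator of Section 4.1 for the rounded design. There are finitely many rounded designs, so this estimator is measurable. It does not depend on $\mu$.

For every $g$ we have $|g(X_i)-g(X_i')|\le\|g\|_s/\sqrt n$. Thus (13) holds conditionally on the design. It follows that $|\hat f-f|\le C\sqrt u\,\rho_\pi^{\mu_n'}$ with probability at least $1-e^{-u}$.

The same inequality gives $\sqrt n\|g\|_{\mu_n}\le\sqrt n\|g\|_{\mu_n'}+\|g\|_s$, so $\rho_\pi^{\mu_n'}\le2\rho_\pi^{\mu_n}$. Finally, part (a), Lemma 6 and $\lambda_\pi(x,h)\le\lambda_\pi(x,h/8)$ give $\rho_\pi^{\mu_n}\le C\sqrt u\,\rho_\pi^\mu$ on $[0,1]$, with probability at least $1-e^{-u}$. ∎

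## 6. Proof of Theorem 3

**The estimator.** Put $\kappa=\sigma\sqrt{2(a+3)}$. Let $\mathcal C$ be the set of functions $g$ such that
$$\Big|\sum_{X_i\in I}(Y_i-g(X_i))P(X_i)\Big|\le\kappa\sqrt{(k+1)\log n}\,\Big(\sum_{X_i\in I}P(X_i)^2\Big)^{1/2}\tag{15}$$
for every interval $I$, every $k\ge0$ and every polynomial $P$ of degree at most $k$.

Let $\hat\varrho_s(x)=\sup_{0<h\le1}\Psi_{\mu_n}(x,h,\log n)$, computed with smoothness $s$. Set
$$E(s,M)=Me^{sM}+\frac1{\lfloor s\rfloor+1-s},\qquad A(s,M)=48\cdot8^sE(s,M)+6\kappa\sqrt{s+1},$$
where $\lfloor s\rfloor$ is the largest integer not exceeding $s$. Define
$$\tilde f(x)=\inf\big\{g(x)+A(s',M')\hat\varrho_{s'}(x):\ s',M'>0,\ g\in\mathcal C\cap\mathcal H^{s'}(M')\big\},$$
with $\inf\varnothing=\infty$. Let $\hat f$ be $\tilde f$ clipped to $[-n,n]$. Each $\hat f(x)$ is universally measurable, being obtained as an infimum of a Borel function over a standard Borel parameter space.

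**Step 1: $\mathbb P_f(f\notin\mathcal C)\le n^{-a}$.** Condition on the design. Intervals determine at most $n^2$ nonempty index sets. On each, apply Gram–Schmidt to the monomials in order of degree, obtaining at most $n$ orthonormal vectors.

Suppose the inner products of $(\sigma\xi_i)$ with all these vectors are at most $\kappa\sqrt{\log n}$ in absolute value. Then (15) holds for $g=f$ by Cauchy–Schwarz. This supposition fails with probability at most $n^3n^{-(a+3)}=n^{-a}$.

**Step 2: a deterministic comparison between classes.** We claim that if $g_i\in\mathcal C\cap\mathcal H^{s_i}(M_i)$ for $i=1,2$, then
$$|g_1(x)-g_2(x)|\le\max_{i=1,2}A(s_i,M_i)\hat\varrho_{s_i}(x).\tag{16}$$
Assume $s_1\le s_2$. Put $g=g_1-g_2$, $k=\lfloor s_1\rfloor$ and $\epsilon=k+1-s_1>0$. We may assume $g(x)\ne0$.

Let $c_i=g_i^{(k)}(x)$ if $s_i>k$, and $c_i=0$ if $s_i=k$. By the definition of the Hölder norm, for $h\le1$,
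$$h^k|g_i^{(k)}-c_i|\le M_ih^{\min(s_i,k+1)}\quad\text{a.e. on }B(x,h).$$
If $s_2>k+1$, we use
$$M_2h^{k+1}\le\epsilon^{-1}h^{s_1}+M_2e^{s_2M_2}h^{s_2}.$$
For $h\le e^{-M_2}$ the first term suffices, because $M_2e^{-\epsilon M_2}\le1/\epsilon$. For $h>e^{-M_2}$ the second term suffices.

So Lemma 5 applies to $g$ with $r=1$, $b_k=c_1-c_2$ and
$$\phi(h)=E(s_1,M_1)h^{s_1}+E(s_2,M_2)h^{s_2}.$$
We obtain an interval $I=B(x,h/8)$ and a polynomial $P$ of degree at most $k$, with $g=\chi P$ on $I$ and $1\le\chi\le3$. For at least one $i\in\{1,2\}$,
$$\sup_I|P|\le16\cdot8^{s_i}E(s_i,M_i)\,(h/8)^{s_i}.$$
Since $\chi\ge1$ and both $g_1$ and $g_2$ satisfy (15),
$$\sum_{X_l\in I}P(X_l)^2\le\sum_{X_l\in I}g(X_l)P(X_l)\le2\kappa\sqrt{(k+1)\log n}\,\Big(\sum_{X_l\in I}P(X_l)^2\Big)^{1/2}.$$
As $k\le s_i$, the last two displays show that $3P/A(s_i,M_i)$ is admissible in the definition of $\hat\varrho_{s_i}(x)$. Since $|g(x)|\le3|P(x)|$, (16) follows.

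**Step 3: conclusion of (a).** Suppose $f\in\mathcal C$. Taking $(g,s',M')=(f,s,M)$ in the infimum bounds $\tilde f(x)$ from above, and (16) bounds every competitor from below. Together these give
$$|\tilde f(x)-f(x)|\le A(s,M)\hat\varrho_s(x)\qquad\text{for all }x.$$
Lemma 6 with $u=\max(1,a\log n)$ gives $\hat\varrho_s\le C\varrho_n$ on $[0,1]$, with probability at least $1-n^{-a}$.

Constant polynomials show that $\varrho_n\ge n^{-1/2}$. If $n\ge M$, clipping does not increase the error. If $n<M$, then $|\hat f-f|\le2M\le2M^{3/2}\varrho_n$ surely. This proves the probability bound.

The moment bound follows because $|\hat f-f|/\varrho_n\le(n+M)\sqrt n$ on the exceptional event.

**Proof of (b).** By Theorem 2(a), there is $g$ with $\|g\|_s\le1$, $n\|g\|_\mu^2\le\log n$ and $g(x)\ge c\varrho_n(x)$. The hypotheses $0$ and $\sqrt\varepsilon\min(M,\sigma)\,g$ have Kullback–Leibler divergence at most $\varepsilon\log n$. Every test between two laws at divergence $\mathrm{KL}$ has maximal error probability at least $\frac14e^{-\mathrm{KL}}$ [14, Theorem 2.2]. This proves (b). ∎

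## 7. Comparison with Gaïffas's rate

Here $\mu$ is supported on $[0,1]$ and $x\in[0,1]$.

### 7.1. When the rates agree

Restricting $\Psi_\mu$ to constant polynomials turns $\varrho_n$ into $r_n$. Thus $r_n\le\varrho_n$ always. If $s\le1$, Theorem 2(a) with $m=0$ gives $\varrho_n\asymp r_n$ for every $\mu$.

Now let $s$ be arbitrary, and suppose $\mu$ is doubling: $\mu(B(x,2h))\le\Delta\mu(B(x,h))$ for all $x\in[0,1]$ and $h>0$. Let $\deg P\le s$ and $h\le1$. By Markov's polynomial inequality, $B(x,h)\cap[0,1]$ contains an interval of length $ch$, near a maximizer of $|P|$, on which $|P|\ge|P(x)|/2$. By doubling, that interval has mass at least $c_\Delta\mu(B(x,h))$. Hence
$$\Psi_\mu(x,h,\lambda)\asymp\min\Big\{h^s,\sqrt{\frac\lambda{n\mu(B(x,h))}}\Big\},\tag{17}$$
with constants also depending on $\Delta$. In particular, $\varrho_n\asymp r_n$.

A design allowed in [1], with zeros $z_i$ of orders $\beta_i$, satisfies $\mu(B(x,h))\asymp h\prod_i(h+|x-z_i|)^{\beta_i}$ for $h\le1$, with constants depending on $\mu$. It is therefore doubling. Theorem 3 with $a=3b/2$ gives the risk bound of [1, Theorem 1] for every loss growing at most like $t^b$, with no upper bound on $s$.

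### 7.2. The curve $r_n$ can fail by a power of $n$

Let $s>1$ and $\mu=\frac12\delta_0+\frac12\mathrm{Unif}[0,1]$. Put $x=n^{-1/(2s)}$ and $h=n^{-1/(2s+1)}$.

Every ball centred at $x$ with radius greater than $x$ has mass at least $1/2$. Hence $r_n(x)\le\sqrt{2\log n/n}$.

On the other hand, $P(y)=yh^{s-1}/2$ vanishes at the atom and is admissible for $\Psi_\mu(x,h,1)$. Take $v=r_n$ on $[0,1]$ and $v=\infty$ elsewhere. Theorems 1 and 2(a) give
$$\mathcal R(v)\gtrsim\frac{xh^{s-1}}{r_n(x)}\gtrsim\frac{n^{(s-1)/(2s(2s+1))}}{\sqrt{\log n}}\longrightarrow\infty .$$

### 7.3. A strictly better curve for Gaïffas's designs

Let $\mu$ have density comparable to $|x-x_0|^\beta$, with $x_0\in[0,1]$ and $\beta>0$. This includes the example in [1]. Here $n$ is large, and constants may also depend on $\beta$ and on the density. Put
$$h_0=n^{-1/(2s+1+\beta)},\qquad t=1+\frac{|x-x_0|}{h_0},\qquad v_n(x)=h_0^s\Big(\frac{\log(et)}{t^\beta}\Big)^{s/(2s+1)} .$$
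Let $\pi$ have density $(2h_0)^{-1}(1+|y-x_0|/h_0)^{-2}$ on $\mathbb R$, and write $\eta=v_n(x)^{1/s}$. Then $\eta\lesssim h_0$ and $\eta+|x-x_0|\asymp h_0t$. It follows that
$$n\eta^{2s}\mu(B(x,\eta))\asymp\log(et),\qquad\lambda_\pi(x,\eta)\lesssim\log(et).$$

Use (17) with $\lambda=\lambda_\pi(x,h)$. For $h\le\eta$, the first term of the minimum is at most $\eta^s$. The second term decreases in $h$, so it is $\lesssim\eta^s$ for $h\ge\eta$. Therefore $\rho_\pi\lesssim v_n$. By Theorem 2(b), $v_n$ is attained on all of $[0,1]$ simultaneously.

Evaluating the definition of $r_n$ at $h=\eta\,(\log n/\log(et))^{1/(2s+1+\beta)}$ gives
$$\frac{v_n(x)}{r_n(x)}\lesssim\Big(\frac{\log(et)}{\log n}\Big)^{s/(2s+1+\beta)} .$$
So $v_n\lesssim r_n$ everywhere, and $v_n=o(r_n)$ wherever $|x-x_0|\le h_0n^{o(1)}$. In particular, $\sup v_n\asymp n^{-s/(2s+1+\beta)}$ has no logarithm, in line with [4].
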